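\documentclass[aps,twocolumn,nofootinbib,prl,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,bm,times}
\usepackage[linktocpage]{hyperref}
\newcommand{\head}[1]{\medskip\noindent{{\bf{\em #1}}}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cN}{{\cal N}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{Stochastic and resolvable gravitational waves from vector and
scalar condensates beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spinning black holes can grow condensates of ultralight bosons, whose
annihilation produces a stochastic gravitational-wave background. For
the lightest detectable bosons this background is proportional to the
condensate luminosity at small coupling $\alpha=M\mu$. There, analytic
estimates disagree by up to an order of magnitude and numerical results
must be extrapolated. We derive the luminosity in closed form, with its
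corrections of order $\alpha$ and $\alpha^2\ln\alpha$, for the
fastest-growing vector and scalar modes of every azimuthal number and
for their overtones. A ground-state vector condensate of mass
$M_c\ll M$ radiates
$\frac{128}{5}\alpha^{10}(M_c/M)^2[1-\frac{55\pi}{16}\alpha
-\frac{40}{3}\alpha^2\ln\alpha+\dots]$. The coefficient $128/5$
replaces the estimates $6.4$ and $60$, and is $1.9$ times the value
used in the LIGO search for the vector background. For the dominant
scalar mode the correction factor is
$1-\frac{5\pi}{2}\alpha-8\alpha^2\ln\alpha$. Including self-gravity, we
obtain the background from light vectors at next-to-leading order for
an arbitrary black hole population.
\end{abstract}

\maketitle

\head{Introduction.}
A boson of mass $m_b=\mu\hbar$ extracts energy from a black hole (BH)
of mass $M$ when its frequency satisfies $0<\omega<m\Omega_{\rm H}$,
where $m$ is the azimuthal number and $\Omega_{\rm H}$ the angular
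velocity of the horizon (we set $G=c=1$). The result is a condensate
that emits gravitational waves (GWs) of frequency
$f_s\simeq\mu/\pi$~\cite{AD,review}. Brito {\it et al.}~\cite{Brito}
showed that scalar condensates around all BHs add up to a background
within reach of LIGO and LISA. That background has since been searched
for~\cite{Tsukada19} and extended to vectors~\cite{Tsukada21}, higher
modes~\cite{Yuan} and self-interacting fields~\cite{Guo}.

These predictions need the luminosity of one condensate. For
$\alpha\equiv M\mu\ll1$ it has the form
$P\simeq C\alpha^{4\ell+10}(M_c/M)^2$, where $M_c$ is the condensate
mass and $\ell$ its orbital angular momentum. Two free bosons cannot
annihilate into one graviton, so the amplitude starts at first order in
$M$. The effect of the BH on the GW then matters as much as its effect
on the bosons~\cite{YK,BLT}, and estimates of $C$ differ widely. For
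the dominant vector mode, Ref.~\cite{BLT} found $32/5$ in flat space
and about $60$ with a curvature correction. For the dominant scalar
mode the estimates are $1/640$~\cite{YK} and
$(484+9\pi^2)/23040$~\cite{BCP}. The larger values remain in
use~\cite{Schwemberger,Guo}, and a recent study of vector condensates
treats the normalization as uncertain~\cite{Lyu}.

Numerical calculations~\cite{YK,East,SE,SuperRad} are accurate at
moderate $\alpha$. However, the grids of the {\tt SuperRad}
model~\cite{SuperRad} begin at $\alpha=0.05$ for $m=1$ and at $0.25$
for $m=2$. We show below that the $m=1$ vector background is sensitive
to $P$ only for $\alpha\lesssim0.02$, where these data must be
extrapolated.

In this work we determine the vector normalization, by two independent
methods, and the first two corrections in $\alpha$ for both vectors and
scalars. We then use the result to compute the background. All
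calculations are analytic.

\head{GWs from vector and scalar condensates around BHs.}
We consider a real, minimally coupled field without self-interactions,
after the instability has saturated. The BH spin is then
$\chi\simeq4\alpha/m$. For each $m$ the fastest-growing levels are
hydrogenic, with $\ell=m$ for scalars and $\ell=m-1$ (total angular
momentum $m$) for vectors~\cite{BLT,Baumann}. Let $n>\ell$ be the
principal quantum number, and define
\begin{equation}
L=2m\,,\qquad N=\tfrac12L(L+1)\,,\qquad \lambda=N-1\,.
\end{equation}
Our main result is that, at fixed $n$ and $m$,
\begin{equation}
P=C\alpha^{4\ell+10}\frac{M_c^2}{M^2}
\left[1-\pi\beta\alpha+4d\,\alpha^2\ln\alpha\right],
\label{main}
\end{equation}
up to relative corrections ${\cal O}(\alpha^2)$ and ${\cal O}(M_c/M)$,
where
\begin{align}
C&=\frac{1}{8\lambda N(2L+1)!}
\left[\frac{(L+1)!\,(L!)^2}{(m!)^2}\,\varrho\,\cA\right]^2,\label{C}\\
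\beta&=4-2\gamma_L\frac{\cB}{\cA}\,,\qquad
\gamma_L=\frac{(2L-1)!!}{(2L)!!}\,,\label{beta}\\
\varrho&=\frac{(2/n)^{2\ell+3}\,(n+\ell)!}
{2n\nu\,(n-\ell-1)!\,[(2\ell+1)!]^2}\,.
\end{align}
For vectors $\nu=N$ and
\begin{align}
\cA&=\frac{2(2m+1)(m+1)}{2m-1}\,,\quad
d=-\frac{2(6m^2-1)}{m(4m^2-1)}\,,\nonumber\\
\cB&=\frac{-4m^4+22m^3+22m^2-m-12}{(2m-1)(4m-1)}\,.\label{vec}
\end{align}
For scalars $\nu=1$ and
\begin{align}
\cA&=\frac{(2m+1)(2m^2+1)}{2m-1}\,,\quad d=-\frac{6}{2m+1}\,,\nonumber\\
\cB&=\frac{30m^4+31m^3-10m^2+11m-8}{(2m-1)(4m-1)}\,.\label{sca}
\end{align}
The corrections do not depend on $n$. Table~\ref{tab} lists the lowest
levels. For the vector ground state we also compute the leading effect
of self-gravity, which multiplies Eq.~\eqref{main} by
\begin{equation}
1+\left(\frac{19}{8}-\frac32\ln2\right)\frac{M_c}{M}\,.
\label{self}
\end{equation}

\begin{table}[t]
\caption{Coefficients of Eq.~\eqref{main} for the nodeless levels,
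$n=\ell+1$.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Field & $m$ & $4\ell+10$ & $C$ & $\beta$ & $d$\\ \hline
vector & 1 & 10 & $128/5$ & $55/16$ & $-10/3$\\
vector & 2 & 14 & $1/504$ & $225/64$ & $-23/15$\\
vector & 3 & 18 & $4.73\times10^{-7}$ & $15025/4096$ & $-106/105$\\
scalar & 1 & 14 & $9/640$ & $5/2$ & $-2$\\
scalar & 2 & 18 & $2^9/(7\cdot3^{16})$ & $89/32$ & $-6/5$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\head{Derivation of the luminosity.}
In this section, the next one and the Appendix we set $\mu=1$, so that
$M=\alpha$. We write $u=M/r$, $\Delta=1-2u$ and $\Lambda=\lambda+3u$.
By Green's theorem, the emitted amplitude is the overlap of the
stress-energy tensor with a vacuum metric perturbation of frequency
$k=2\omega$. We evaluate it by matched asymptotic expansions in three
regions: $r\sim M$, the wave zone $r\sim1$, and the bulk of the
condensate $r\sim1/\alpha$.

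Only the wave zone contributes. For $r\gg1$ the source varies slowly
while the GW oscillates. Repeated integration by parts shows that a
smooth cutoff at $r\sim\alpha^{-1/2}$ changes the overlap by less than
any power of $\alpha$. We may therefore expand the source in $M$ at
fixed $r$, and integrate each term with a factor $e^{-\epsilon r}$,
$\epsilon\to0^+$. At small $r$ the GW master function scales as
$r^{L+1}$ and its source as $r^{L-1}$ times powers of $u$. The region
$r\sim M$ thus enters at order $M^{2L+1}$.

Any regular flat-space solution gives zero overlap, by energy-momentum
conservation. The overlap therefore starts at ${\cal O}(M)$, and we
need it through ${\cal O}(M^2)$. This allows three simplifications.
First, the BH spin changes the wave-zone metric at order
$\chi M^2\sim M^3$, so we can use the Schwarzschild metric. Second, the
horizon boundary condition adds decaying solutions of relative size at
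most $u^{2m+1}$, which we drop. Third, the binding energy
$1-\omega={\cal O}(M^2)$ only replaces the zeroth-order field by
another regular flat-space solution, so we can set $\omega=1$ and
$k=2$.

{\it The source.} Let $Y=Y_{mm}=c_m\sin^m\!\theta\,e^{im\varphi}$, with
$c_m^2=(2m+1)!!/[4\pi(2m)!!]$. On the unit sphere
$(\nabla Y)^2=-m^2Y^2$ and $Y^2=gY_{LL}$, where $g=c_m^2/c_L$. Hence
only the polar multipole $(L,L)$ is excited. We write the vector field
as
\begin{equation}
A=\cN\left[(ip\,dt+a\,dr)Y+b\,dY\right]e^{-it}+{\rm c.c.}
\end{equation}
In terms of $v=p+b$, $w=a-b'$ and $E=a+p'$, the Proca equation
$\nabla_\mu F^{\mu\nu}=A^\nu$ becomes
\begin{align}
v'&=E-w\,,\qquad \Delta(r^2E)'=m(m+1)v+r^2p\,,\nonumber\\
(\Delta w)'&=p+\frac{2uv}{\Delta}\,,\quad
p'=\frac{m(m+1)w}{r^2}-\frac{2uE}{\Delta}\,.\label{proca}
\end{align}
A scalar field $\cN R\,Ye^{-it}+{\rm c.c.}$ obeys
\begin{equation}
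(r^2\Delta R')'+\left[2Mr/\Delta-m(m+1)\right]R=0\,.\label{KG}
\end{equation}
We choose the solutions with $v=r^m$, $w=p=0$ and $R=r^m$ at $M=0$.

In Regge-Wheeler gauge the vacuum perturbation is
\begin{equation}
\left[X\left(\Delta dt^2+\frac{dr^2}{\Delta}\right)+2ikW dt\,dr
+r^2Kd\Omega^2\right]Y_{LL}^*e^{ikt}.
\end{equation}
It is determined by the Zerilli function
$\Psi$~\cite{Zerilli,MP,HE}:
\begin{align}
&K=\Delta\Psi'+\left(N-\frac{3u\Delta}{\Lambda}\right)\frac{\Psi}{r}\,,
\nonumber\\
&\Delta W=rK-\Lambda\Psi\,,\qquad X=(\Delta W)'-K\,,\label{recon}\\
&(\Delta\Psi')'+\left(k^2/\Delta-Z/r^2\right)\Psi=0\,,\label{zer}
\end{align}
where
\begin{align}
Z&=(2\lambda^2N+6\lambda^2u+18\lambda u^2+18u^3)/\Lambda^2\nonumber\\
&=2N-\frac{6\lambda+12}{\lambda}u+\frac{36\lambda+54}{\lambda^2}u^2
+\dots
\end{align}
We take the regular standing wave of unit amplitude at infinity.

Contracting this perturbation with the $e^{-2it}$ part of the
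stress-energy tensor gives
$\int\sqrt{-\det g_{\mu\nu}}\,T^{\mu\nu}h_{\mu\nu}d^3x=g\cN^2I$, with
\begin{align}
I&=\int dr\,\left(XT_X+\Delta W\,T_W+KT_K\right),\label{I}\\
T_X&=(m^2v^2-r^2p^2)/\Delta+\Delta(r^2a^2-m^2w^2)\,,\nonumber\\
T_W&=4(r^2pa-m^2vw)/\Delta\,,\nonumber\\
T_K&=-r^2\left(E^2+p^2/\Delta+\Delta a^2\right).\nonumber
\end{align}
The same expressions hold for scalars with
$(p,a,E,v,w)=(-R,R',R,0,0)$. Inserting Eq.~\eqref{recon} and
integrating by parts, we find $I=\av{S}\equiv\int\Psi S\,dr$, where
\begin{align}
S&=\left(N-\frac{3u\Delta}{\Lambda}\right)\frac Ur-(\Delta U)'
-\Lambda V\,,\label{S}\\
V&=T_W-T_X'\,,\qquad U=rV+T_K-T_X\,.\nonumber
\end{align}
Each complex multipole carries the flux
$\lambda N|\dot\Psi|^2/(16\pi)$~\cite{MP}, which fixes the
normalization of its quadratic action. The coupling
$\frac12T^{\mu\nu}h_{\mu\nu}$ then supplies a right-hand side
$-8\pi g\cN^2S/(\lambda N)$ to Eq.~\eqref{zer}. The outgoing amplitude
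is $8\pi g\cN^2I/(\lambda Nk)$, and the multipoles $(L,\pm L)$ together
radiate
\begin{equation}
P=\frac{8\pi g^2\cN^4I^2}{\lambda N}\,.\label{P}
\end{equation}

Solving Eqs.~\eqref{proca} and~\eqref{KG} in powers of $M$ gives
\begin{align}
S={}&s_1r^{L+1}(1+2dM^2\ln r)\nonumber\\
&+M\left(s_2r^{L+2}+s_0r^L+s_{-2}r^{L-2}\right)\nonumber\\
&+M^2\left(s_{-1}r^{L-1}+s_{-3}r^{L-3}\right)+\dots\label{Sexp}
\end{align}
The solutions and the coefficients $s_j$ are in the Appendix. We omit
multiples of $M^2r^{L+1}$ and $M^2r^{L+3}$. Their overlaps are
${\cal O}(M^3)$ by Eq.~\eqref{rec} below.

{\it The radial integrals.} The first term of Eq.~\eqref{Sexp} seems to
require $\Psi$ at second order in $M$. To avoid this, multiply
Eq.~\eqref{zer} by $\Delta r^{L+1}$ and integrate by parts. The
centrifugal term cancels, leaving
\begin{align}
\av{r^{L+1}}&=M\kappa_1\av{r^{L-2}}+M^2\kappa_2\av{r^{L-3}}
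+{\cal O}(M^3)\,,\nonumber\\
\kappa_1&=2m^2-2m-2-3/\lambda\,,\\
\kappa_2&=-4m^2+4m+3+15/\lambda+27/(2\lambda^2)\,.\nonumber
\end{align}
This term is thus absorbed in $\tilde s_{-2}=s_{-2}+\kappa_1s_1$ and
$\tilde s_{-3}=s_{-3}+\kappa_2s_1$.

We now need $\Psi$ only at first order, where it is a Coulomb wave, as
usual in low-frequency expansions~\cite{MST}. Indeed $\Delta^{1/2}\Psi$
is annihilated by
\begin{equation}
\partial_r^2+k^2+\frac{4Mk^2}{r}-\frac{2N}{r^2}-\frac{4NcM}{r^3}\,,
\end{equation}
where $c=1-(2\lambda+3)/(\lambda N)$, and a shift of $r$ removes the
last term. Therefore $\Psi=(1+u){\cal F}(r-cM)+{\cal O}(M^2)$, where
${\cal F}(r)=F_L(\eta,2r)$ is the regular Coulomb function~\cite{DLMF}
and $\eta=-4M$. In terms of $J_j=\int r^j{\cal F}dr$,
\begin{equation}
\av{r^j}=J_j+M(1+cj)J_{j-1}+{\cal O}(M^2)\,.
\end{equation}
The Coulomb equation implies
\begin{equation}
4J_j+16MJ_{j-1}+\left[j(j-1)-2N\right]J_{j-2}=0\,.\label{rec}
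\end{equation}
It follows that $J_{L+1}$ and $J_{L+3}$ are ${\cal O}(M)$. To the
required order,
\begin{align}
J_{L+2}&=-\frac{L+1}{2}J_L\,,&
J_{L-2}&=\frac{J_L+4MJ_{L-1}}{m}\,,\nonumber\\
J_{L-3}&=\frac{2J_{L-1}}{2L-1}\,,&
\av{r^{L+1}\ln r}&=-\frac{2L+1}{4}J_{L-1}\,.\nonumber
\end{align}
The last relation is the derivative of Eq.~\eqref{rec} with respect to
$j$ at $j=L+1$.

Two integrals remain. The Laplace transform of the confluent
hypergeometric function in $F_L$ gives
$\int_0^\infty x^LF_L(\eta,x)dx=2^Le^{\pi\eta/2}|\Gamma(L+1+i\eta)|$.
At $\eta=0$ we also have the Bessel integral
$\int_0^\infty x^Lj_L(x)dx=\frac\pi2(2L-1)!!$. Hence
\begin{align}
J_L&=\tfrac12L!\,(1-2\pi M)+{\cal O}(M^2)\,,\nonumber\\
J_{L-1}&=\tfrac12L!\,\pi\gamma_L+{\cal O}(M)\,.
\end{align}
Collecting terms,
\begin{equation}
I=\tfrac12L!\,\alpha\left[\cA(1-2\pi\alpha)+\pi\gamma_L\cB\alpha
+{\cal O}(\alpha^2)\right],\label{Ires}
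\end{equation}
where
\begin{align}
\cA={}&s_0+\frac{\tilde s_{-2}}{m}-\frac{L+1}{2}s_2\,,\label{AB}\\
\cB={}&s_{-1}+(1+cL)s_0+\frac{4\tilde s_{-2}}{m}
-\frac{2L+1}{2}d\,s_1\nonumber\\
&+\frac{2}{2L-1}\left\{[1+c(L-2)]\tilde s_{-2}+\tilde s_{-3}\right\}.
\nonumber
\end{align}
The coefficients in the Appendix reduce these expressions to
Eqs.~\eqref{vec} and~\eqref{sca}. For example, the $m=1$ vector has
$s_1=s_2=0$, $(s_0,s_{-1},s_{-2},s_{-3})=(-8,-33,20,-69)$ and $c=-1/6$.
This gives $\cA=12$ and $\cB=9$.

{\it The normalization.} In the bulk, the field at fixed $\alpha r$ is
hydrogenic up to relative corrections ${\cal O}(\alpha^2)$, and so is
its energy. The normalized hydrogenic radial function behaves at small
$r$ as $(\nu\varrho\,\alpha^{2\ell+3})^{1/2}r^\ell$. For vectors we
also use $\int|\bm\nabla(r^mY)|^2d\Omega=Nr^{2\ell}$. The wave-zone
solution contains a factor $1+d\alpha^2\ln r$. Since the bulk expansion
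depends on $r$ only through $\alpha r$, matching must complete this
logarithm to $\ln(\alpha r)$. Thus
\begin{equation}
\cN^2=\tfrac12M_c\,\varrho\,\alpha^{2\ell+3}
\left[1+2d\alpha^2\ln\alpha+{\cal O}(\alpha^2)\right].\label{norm}
\end{equation}
There is no other $\ln\alpha$ at this order, because the
${\cal O}(M^3)$ terms of $I$ converge at $r=0$.
Equations~\eqref{P}, \eqref{Ires} and~\eqref{norm} give
Eq.~\eqref{main}.

\head{Independent checks.}
We now rederive the vector coefficient $C$ without the Zerilli
equation. Use the isotropic radius $\rho\simeq r-M$, and let
$\Phi=-M/\rho$, $\bm\xi=(1,i,0)$ and $\zeta=\bm\xi\cdot\bm x$. Omitting
a factor $\cN c_me^{-it}$, the first-order field is
\begin{equation}
A_i=(m-M\rho)\zeta^\ell\xi_i\,,\qquad A_t=i\Phi\zeta^m\,.
\end{equation}
At $M=0$ its only stress components are $T_{ij}=2A_iA_j$. They are
transverse, traceless and harmonic, so they induce the nonradiative
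metric perturbation $\gamma_{ij}=-4\pi T_{ij}$.

Write the spatial metric as $(1-2\Phi)(e^{\gamma+h})_{ij}$, where
$h_{ij}$ is a transverse-traceless plane wave, and the lapse as
$1+\Phi$. The first-order amplitude is the ${\cal O}(M)$ part of the
action evaluated on the flat-space solution. A point mass at rest does
not couple to the spatial metric, and $\Phi$ cancels in the spatial
curvature term of the ADM action. The kinetic term contributes
$-\Phi\dot\gamma_{ij}\dot h_{ij}/(8\pi)=4\Phi A_iA_jh_{ij}$. The Proca
action contributes $\frac12h_{ij}[A_iA_j-(1-2\Phi)F_{ti}F_{tj}]$. Their
sum is $\frac12h_{ij}\tau_{ij}$, with
\begin{equation}
\tau_{ij}=2A_iA_j+2A_{(i}\partial_{j)}(\Phi\zeta^m)+6\Phi A_iA_j\,.
\label{tau}
\end{equation}
At $|\bm k|=2$ the Fourier transform of $\zeta^{2\ell}/\rho$ has
modulus $\pi(2\ell)!\sin^{2\ell}\theta$. The transform of
$\zeta^{2\ell}\rho$ is $-(2\ell+1)/2$ times that of
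$\zeta^{2\ell}/\rho$. After integrating its second term by parts,
Eq.~\eqref{tau} is therefore equivalent to
\begin{equation}
\left[2(2\ell+1)+2\ell-6m\right]
\frac{mM\zeta^{2\ell}\xi_i\xi_j}{\rho}\,.\label{bracket}
\end{equation}
The bracket equals $-4$. The flat-space formula
$dP/d\Omega=(k^2/\pi)|\tilde\tau^{\rm TT}_{ij}|^2$ then gives
\begin{equation}
P=8\pi g^2\cN^4M^2\,\frac{L(L+1)(L+2)}{L-1}\,[(L-2)!]^2\,.
\end{equation}
This agrees with Eqs.~\eqref{vec}, \eqref{P} and~\eqref{Ires} for every
$m$.

For $m=1$, dropping the last term in the bracket changes it from $-4$
to $2$, which reproduces the flat-space value $32/5$ of~\cite{BLT}.
Curvature thus reverses the amplitude and doubles it. For a
superposition of two vector levels, the same steps give the cross term
\begin{equation}
4M\left[(m_1-m_2)^2-m_1-m_2\right]
\zeta^{\ell_1+\ell_2}\xi_i\xi_j/\rho\,,
\end{equation}
which fixes the mixed annihilation rates at leading order.

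The corrections pass three partial checks. First, the logarithm shifts
$\ell$ by $d\alpha^2$, and hence $\omega/\mu$ by $d\alpha^4/n^3$. Both
values of $d$ reproduce the $n^{-3}$ fine-structure terms
of~\cite{Baumann}. Second, the individual terms of $\cB$ have poles at
$m=-1$ and $m=-1/2$, which cancel in the sum. Third,
Ref.~\cite{Tsukada21} fitted a pure power law to numerical $m=1$ vector
data with $\alpha\lesssim0.1$. Its result,
$1.3\times10^{-12}(\alpha/0.05)^{10}$, corresponds to $C=13.3$. At
$\alpha=0.05$, Eq.~\eqref{main} gives an effective coefficient $14.3$,
or $16.5$ if the corrections are exponentiated. The exponentiated form
falls to $11.8$ at $\alpha=0.1$.

The fitted value is thus consistent with our result where the data lie,
but it is about half the limit as $\alpha\to0$. For $m=2$ the fit
in~\cite{Tsukada21} uses couplings up to $0.7$ and extrapolates to
$C=10^{-5}$, about $200$ times below $1/504$.

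\head{Stochastic background.}
Radiation observed at frequency $f$ was emitted at $1+z=f_s/f$, up to
the small binding-energy shift. An interval $d\ln f$ corresponds to a
time $d\ln f/H(z)$, where $H$ is the Hubble rate. If ${\cal L}(z)$ is
the luminosity per comoving volume and $\rho_c$ the critical density,
then
\begin{equation}
\Omega_{\rm GW}(f)=\frac{{\cal L}(z)}{(1+z)H(z)\rho_c}\,,\qquad
f\le f_s\,.\label{Omega}
\end{equation}
Each graviton is here redshifted from its time of emission, as was done
for primordial BHs in~\cite{Kang}. The templates
of~\cite{Brito,Tsukada21,Guo} instead assign all the emitted energy to
the formation redshift, which is accurate for short-lived condensates.

If GW emission with $P\propto M_c^2$ is the only loss, a condensate of
age $t$ radiates $P_0/(1+t/\tau)^2$. Here $P_0$ and $\tau=M_c/P_0$ are
evaluated at saturation. The logarithmic derivative of this power with
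respect to $C$ is $(\tau-t)/(\tau+t)$. A fractional error in the
luminosity therefore causes at most the same fractional error in
$\Omega_{\rm GW}$, at any frequency and for any population. For
$\tau\ll H^{-1}$ the integral over ages tends to the formation rate
times $M_c$, and $C$ drops out.

For $m=1$ and initial spin $\chi_i\gg\alpha$ we have
$M_c\simeq\alpha\chi_iM$, so the luminosity matters when
\begin{equation}
\alpha\lesssim\alpha_*=
\left(\frac{MH_0}{C\chi_i}\right)^{1/(4\ell+11)}.
\end{equation}
For $M=10\,M_\odot$ ($10^6M_\odot$) and $\chi_i\sim1$, this gives
$\alpha_*\simeq0.0075$ ($0.02$) for vectors and $0.05$ ($0.1$) for
scalars. Estimating the omitted terms by $(\pi\beta\alpha_*)^2/2$
suggests an error of about $0.3\%$ ($3\%$) in the vector luminosity.
For scalars, numerical results are still needed near $\alpha_*$.

The background has a closed form when the boson is light enough that
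all contributing BHs have $\tau\gg H_0^{-1}$. Consider the vector
ground state, for which self-gravitational scattering is too slow to
compete with annihilation~\cite{Lyu}. Let $\alpha_i=M_i\mu$ refer to
the initial BH mass, and let $q=M_c/M$. Conservation of energy and
angular momentum during the growth gives $\alpha_i=\alpha(1+q)$ and
$\chi_i(1+q)^2-4\alpha=q/\alpha+{\cal O}(\alpha^2)$. Hence
\begin{equation}
q=\alpha\chi_i+\alpha^2(2\chi_i^2-4)+{\cal O}(\alpha^3)\,.
\end{equation}
Because $q={\cal O}(\alpha)$, self-gravity enters at the same order as
$\pi\beta\alpha$. Combining Eqs.~\eqref{main}, \eqref{self}
and~\eqref{Omega}, we obtain
\begin{align}
\Omega_{\rm GW}&=\frac{128}{5}\,
\frac{n_{\rm BH}(z)\;
\overline{\alpha_i^{12}\left[\chi_i^2-\alpha_i{\cal P}(\chi_i)\right]}}
{(1+z)H(z)\rho_c}\,,\label{closed}\\
{\cal P}(\chi)&=8\chi+\frac{55\pi}{16}\chi^2
+\left(\frac{45}{8}+\frac32\ln2\right)\chi^3\,.\nonumber
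\end{align}
Here $n_{\rm BH}(z)$ is the comoving density of isolated BHs whose
condensate has saturated by redshift $z$, and the bar averages over
them. The relative errors are ${\cal O}(\alpha^2\ln\alpha)$ and
${\cal O}(1/H_0\tau)$.

The numerator of Eq.~\eqref{closed} can only grow with time. For every
such population the spectrum therefore rises with $f$ and ends at a
sharp edge at $f_s$. For BHs of a single mass and spin, with density
parameter $\Omega_{\rm BH}$, the edge has height
\begin{align}
\Omega_{\rm GW}(f_s)\simeq{}&1.8\times10^{-10}\,\chi_i^2\,
\frac{\Omega_{\rm BH}}{10^{-4}}\nonumber\\
&\times\left(\frac{M_i}{10\,M_\odot}\right)^{11}
\left(\frac{m_b}{5\times10^{-14}\,{\rm eV}}\right)^{12}
\end{align}
at leading order, for $H_0=67.4\,{\rm km\,s^{-1}Mpc^{-1}}$. The
reference boson mass corresponds to $f_s=24\,$Hz.

We can compare with the search template of~\cite{Tsukada21} in this
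limit. For BHs born at redshift $z_f$, our total energy density is
larger by the factor $1.9\,(1+z_f)\,\bar a$. The first factor comes
from the luminosity, and $\bar a$ is the time average of $1/(1+z)$
since formation. For $z_f=2$ in a flat $\Lambda$CDM cosmology with
$\Omega_m=0.315$, we have $\bar a\simeq0.67$ and the ratio is about
$3.8$. The energy also arrives at higher frequencies, so
signal-to-noise ratios do not simply scale by this factor. Since
$\Omega_{\rm GW}\propto m_b^{12}$, the change in $C$ alone lowers by
about $5\%$ the boson mass that yields a given amplitude.

For scalars and for excited vector levels, self-gravity can deplete the
condensate faster than GW emission~\cite{Boskovic,Foster,Lyu}.
Equations~\eqref{main} and~\eqref{Omega} still give the annihilation
background of a saturated level, but $M_c(t)$ must be taken from those
evolutions. As $\alpha\to0$, the $m=1$ scalar luminosity is $0.57$
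times the value adopted in~\cite{Guo}. Our corrections lower it by a
further $30\%$ or so at $\alpha=0.05$.

\head{Resolvable sources.}
For $m=1$ the emission is quadrupolar to the order considered. The
face-on strain amplitude at distance $D$ is $h_0=\sqrt{10P}/(2\mu D)$.
For $M_c\ll M$,
\begin{align}
h_0^{\rm vector}&=\frac{8M_c}{D}\alpha^4
\left[1-\frac{55\pi}{32}\alpha-\frac{20}{3}\alpha^2\ln\alpha\right],\\
h_0^{\rm scalar}&=\frac{3M_c}{16D}\alpha^6
\left[1-\frac{5\pi}{4}\alpha-4\alpha^2\ln\alpha\right].
\end{align}
As $\alpha\to0$, the distance to which an undepleted vector condensate
can be detected is $1.39$ times that implied by the fit
of~\cite{Tsukada21}, and $0.65$ times that implied by $C=60$. For ages
$t\gg\tau$ one has $h_0\propto C^{-1/2}$, and these ratios are
inverted.

\head{Conclusions.}
Equation~\eqref{main} removes the order-of-magnitude ambiguity in the
luminosity of weakly bound vector condensates. Its large correction of
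order $\alpha$ explains why a power-law fit at moderate coupling
underestimates the luminosity at small coupling. For a light, free
vector field, the remaining uncertainty in the background is
essentially that of the BH population.

Our expansion is asymptotic at fixed $n$ and $m$. We have not computed
its ${\cal O}(\alpha^2)$ term, where the BH spin first enters, or the
self-gravity correction for levels other than the vector ground state.
We have not reanalyzed detector data and claim no new exclusion range.
Repeating the search of~\cite{Tsukada21} with Eqs.~\eqref{main}
and~\eqref{Omega} would provide one.

\head{Appendix: expansion of the source.}
Let $x=2m-1$, $y=m+1$, $T_+=T_X+T_K$ and
\begin{equation}
\Theta=m^2\left[1-2mu+\frac{(m-1)(4m^2-m+1)}{x}u^2\right].
\end{equation}
We omit terms that contribute only $M^2r^{L+1}$ or $M^2r^{L+3}$ to $S$.
We also omit multiples of $M^2r^L$ in $T_X$ at fixed $T_+$. By
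Eq.~\eqref{S} these enter with the factor $\lambda L-(L+2)(N-L)=0$.

{\it Vectors.} Equation~\eqref{proca} is solved by
\begin{align}
v&=r^m\Big[1-yu-\frac{Mr}{m}+\frac{m(m^2-1)}{x}u^2
+dM^2\ln r\Big],\nonumber\\
w&=Mr^m\Big[\frac1m+w_2u\Big],\quad
w_2=-\frac{2(m^2-3m+1)}{mx}\,,\nonumber\\
p&=Mr^{m-1}\Big[-1+\frac{2m(m-1)}{x}u+\frac{2Mr}{m}\Big],
\end{align}
with $E=v'+w$ and $a=E-p'$. The $M^2r^m$ term of the equation for $E$
requires
\begin{equation}
(2m+1)d=2m(m-1)/x-yw_2-2(m+2)\,,
\end{equation}
which gives the value of $d$ in Eq.~\eqref{vec}. At order $M^2$ one may
add the regular flat-space solution with $\ell=m+1$, which has zero
overlap. Substitution in Eq.~\eqref{I} yields
\begin{align}
r^{-L}T_X={}&2\Theta-4mMr+4m^2dM^2\ln r\,,\nonumber\\
r^{-L}T_+={}&-2mu+\frac{(m-1)(8m^2+m-1)}{x}u^2\nonumber\\
&-M^2\left[L+1+L(d+w_2)\right],\nonumber\\
r^{-L}T_W={}&8mM\Big[-1+\frac{4m^2-9m+3}{x}u\Big].
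\end{align}
In Eq.~\eqref{S} we use
$3u\Delta/\Lambda=3u/\lambda-3(2\lambda+3)u^2/\lambda^2+\dots$ and
$\lambda=xy$. We find $s_1=s_2=0$ and
\begin{align}
s_0&=-8m\,,\qquad s_{-2}=2m(10m^2-m+1)/x\,,\\
s_{-1}&=16m^2-25m-15-\frac{11}{x}+\frac4y\,,\nonumber\\
s_{-3}&=-21m^3-7m^2-\frac{9m}{2}-\frac{59}{4}-\frac{67}{4x}
-\frac{6}{x^2}+\frac2y\,.\nonumber
\end{align}

{\it Scalars.} With $\varepsilon=m(m-1)^2/x$ and $d=-6/(2m+1)$,
Eq.~\eqref{KG} is solved by
\begin{equation}
R=r^m\left[1-mu-Mr/y+\varepsilon u^2+dM^2\ln r\right].
\end{equation}
It follows that
\begin{align}
r^{-L}T_X={}&\Theta-r^2-2Mr+2Mr^3/y\nonumber\\
&+2dM^2(m^2-r^2)\ln r\,,\nonumber\\
r^{-L}T_+={}&-3r^2(1+2dM^2\ln r)+(6m-4)Mr\nonumber\\
&+6Mr^3/y-M^2(3m^2-8m+8+6\varepsilon)\,,\nonumber\\
r^{-L}T_W={}&-4mr(1+2dM^2\ln r)+4(L+1)Mr^2/y\nonumber\\
&+4m(2m-3)M(1+2u)\nonumber\\
&-4(m-1)(m^2+2\varepsilon)Mu\,.
\end{align}
Equation~\eqref{S} gives $s_2=-2(L+1)$, $s_1=mx$ and
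\begin{align}
s_0={}&-4m^3+2m^2-4m-4+3/y\,,\nonumber\\
s_{-1}={}&4m^4-5m^3+6m^2+14m-21\nonumber\\
&+\frac{3}{L+1}-\frac{10}{x}+\frac8y+\frac{3}{y^2}\,,\nonumber\\
s_{-2}={}&2m^3+4m^2+6m^2/x\,,\\
s_{-3}={}&-4m^4-7m^3-\frac{5m^2}{2}-\frac{21m}{4}-\frac{45}{8}
-\frac{69}{8x}-\frac{3}{x^2}\,.\nonumber
\end{align}

\head{Appendix: self-gravity of the vector ground state.}
The potential of the condensate is smooth and of size $q\alpha^2$ in
the wave zone. At relative order $q$ it therefore affects $P$ only
through $\cN^4\propto|\psi(0)|^4$, where $\psi$ is the normalized
Schr\"odinger-Poisson wave function.

Measure $r$ in Bohr radii and write $\psi=\pi^{-1/2}e^{-r}(1+q\phi)$.
The perturbing potential is $q{\cal U}$, with
${\cal U}=-[1-(1+r)e^{-2r}]/r$, and the mean of ${\cal U}$ is $-5/8$.
The first-order equation
$(r^2e^{-2r}\phi')'=2r^2e^{-2r}({\cal U}+5/8)$ integrates to
\begin{equation}
\phi'=-\frac58+\frac{3}{8r}+\frac{3}{16r^2}
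-e^{-2r}\left(\frac12+\frac{3}{4r}+\frac{3}{16r^2}\right).
\end{equation}
Normalization requires $\int r^2e^{-2r}\phi\,dr=0$. Integrating this
condition by parts,
\begin{equation}
\phi(0)=-\int_0^\infty\!\phi'e^{-2r}(1+2r+2r^2)\,dr
=\frac{19}{32}-\frac38\ln2\,.
\end{equation}
The same constant is known from the electron density at the nucleus of
two-electron atoms~\cite{Schwartz}. The factor $1+4q\phi(0)$ is
Eq.~\eqref{self}.

\end{document}
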